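\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\newtheorem*{claim*}{Claim}

\title{A short proof that Hamiltonian graphs have cycles of many lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobson and Lehel, for regular graphs, and Verstra\"ete, in general, conjectured that an $n$-vertex Hamiltonian graph of minimum degree at least $3$ has $\Omega(n)$ cycle lengths. Buci\'c, Gishboliner and Sudakov proved a lower bound of $n^{1-o(1)}$, and the linear bound was recently obtained with tools from additive combinatorics. We give a short elementary proof of the theorem of Buci\'c, Gishboliner and Sudakov, with the bound $n/(250\log_2^2 n)$. The main step constructs a path of a prescribed length, up to an error of one, by repeatedly halving the error.
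\end{abstract}

\section{Introduction}

Conditions that force a Hamilton cycle tend to force a good deal more. Dirac \cite{Dirac} proved that a graph on $n\ge 3$ vertices with minimum degree at least $n/2$ is Hamiltonian, and Bondy \cite{Bondy} showed that such a graph has a cycle of every length from $3$ to $n$, unless it is $K_{n/2,n/2}$. In a sparse graph $G$ one cannot hope for every length, and one asks instead for the size of the \emph{cycle spectrum} $\mathcal C(G)$, the set of all lengths of cycles in $G$. The survey \cite{Verstraete} describes many problems of this kind.

In 1999, Jacobson and Lehel raised the problem of how small the spectrum can be when Hamiltonicity is taken as a hypothesis (see \cite{BGS,MPRRW}). They expected it to have linear size for regular graphs of degree at least $3$. Verstra\"ete \cite{Verstraete} later suggested that regularity plays no role.

\begin{conj}\label{conj:linear}
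There is a constant $c>0$ such that $|\mathcal C(G)|\ge cn$ for every Hamiltonian graph $G$ on $n$ vertices with $\delta(G)\ge 3$.
\end{conj}

For about twenty years the known lower bounds had order $\sqrt n$. Such bounds were found by Gould, Jacobson and Pfender for regular graphs (see \cite{MPRRW}), by Milans, Pfender, Rautenbach, Regen and West \cite{MPRRW}, and by Gir\~ao, Kittipassorn and Narayanan \cite{GKN}. Buci\'c, Gishboliner and Sudakov \cite{BGS} then determined the correct exponent.

\begin{thm}[Buci\'c, Gishboliner and Sudakov]\label{thm:main}
If $G$ is a Hamiltonian graph on $n$ vertices with $\delta(G)\ge3$, then $|\mathcal C(G)|\ge n^{1-o(1)}$.
\end{thm}

Their precise bound is $\Omega\big(n/2^{6\sqrt{\log n\log\log n}}\big)$. Very recently, Conjecture~\ref{conj:linear} was proved by Chen, Hao and Shan \cite{CHS} and by Li, Yu and Zhou \cite{LYZ}. All three proofs study two disjoint paths joined by many edges. They find pairs of subpaths which appear either in the same order or in opposite orders along the two paths, and they thread a path through these pairs, treating the two orders separately. The linear bounds also rest on addition theorems: Kneser's theorem and the Pl\"unnecke--Ruzsa inequality in \cite{CHS}, and Olson's theorem and an injection argument of Ruzsa in \cite{LYZ}.

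Here we prove Theorem~\ref{thm:main} in about two pages. The proof needs no such arrangement of subpaths and relies on no outside result. It gives
\[
|\mathcal C(G)|\ge \frac{n}{250\log_2^2 n},
\]
which is stronger than the bound of \cite{BGS}, although it does not reach the linear bound of \cite{CHS,LYZ}. As in \cite{BGS}, the cycles can be found in polynomial time once a Hamilton cycle is given.

\section{A sketch of the argument}\label{sec:sketch}

Delete an edge of the Hamilton cycle to obtain a path $P$. We measure any other path with the same ends by its \emph{saving}, the amount by which it is shorter than $P$. At the cost of a logarithmic factor, it is enough to consider chords which all pass over one edge of $P$ and have distinct left ends. Each chord, used as a shortcut, gives a saving. The difficulty is that these savings may cluster in a few short intervals.

We show that a large cluster always spills over: if more than about $w\log w$ chords have their savings in an interval of size $w$, then there is a saving within one of the integer just below this interval. Now divide the set of \emph{all} savings into maximal stretches in which neighbouring values differ by at most $2$. A maximal stretch cannot spill over, so a stretch of $w$ savings accounts for only $O(w\log n)$ chords. Summing over the stretches, we see that $m$ chords give $\Omega(m/\log n)$ savings. Paths built from different clusters never have to be combined, and this is what keeps the proof short.

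To make a cluster spill over, we start with the shortcut along its last chord and correct the length by detours, each through two crossing chords. The first $3w$ chords of the cluster provide enough detours to reduce an error of at most $2w$ to an error of at most $w$. We then skip $w$ chords, so that later detours cannot meet earlier ones. At least half of the remaining chords have their savings in one half of the interval, and we repeat the step on these with $w/2$ in place of $w$. In each round the ratio of the number of chords to the size of the interval drops by at most $4$. An initial ratio of order $\log w$ therefore lasts until the error is at most $1$.

Several ingredients come from earlier work. That many chords with equal savings give many path lengths goes back to Faudree, Flandrin, Jacobson, Lehel and Schelp \cite{FFJLS} (see \cite[Section~1]{CHS}). Zigzagging through chords with nearly equal savings, using fine adjustments to fill the gaps between coarse ones, and reducing to chords of one dyadic scale are all ideas of \cite{BGS}. The greedy grouping and the averaging over two parities in Lemma~\ref{lem:rough} appear in \cite[Lemma~2.4]{LYZ}, where they are used to bound the diameter of a set of path lengths. The term ``saving'' is taken from \cite{CHS}, and counting by maximal intervals is the device familiar from Riesz's rising sun lemma. What we add is the halving argument inside a single cluster (Lemma~\ref{lem:exact}) and the observation that this local statement suffices for the count (Lemma~\ref{lem:bundle}).

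\section{Setting the scene}

Logarithms are to base $2$, and an \emph{interval} is a set of consecutive integers. We write $|P|$ for the number of edges of a path $P$. The vertices of $P$ are labelled in order by consecutive integers, and $P[u,v]$ is the subpath from $u$ to $v$. A \emph{chord} $e$ of $P$ is an edge joining two vertices $x_e$ and $y_e\ge x_e+2$ of $P$, called its \emph{left} and \emph{right} ends.

For a set $F$ of chords, let $S(P,F)$ be the set of \emph{savings} $|P|-|Q|$, where $Q$ ranges over the paths in $P\cup F$ between the ends of $P$. This set contains $0$. For each $e\in F$ it also contains
\[
s(e):=y_e-x_e-1\ge 1,
\]
the saving of the path whose only chord is $e$.

A \emph{bundle} is a set of chords with distinct left ends in which every left end is smaller than every right end. We always list a bundle by increasing left end, and words such as ``first'' and ``last'' refer to this list. For two chords of a bundle, write $e\prec f$ if $x_e<x_f$ and $y_e<y_f$. An \emph{even chain} $C$ is a sequence $e_1\prec e_2\prec\dots\prec e_{2t}$ with $t\ge0$. Its \emph{gain}, which may be negative, is
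\[
g(C):=\sum_{i=1}^{t}\big(2+s(e_{2i})-s(e_{2i-1})\big).
\]
Gains add when two even chains are concatenated. The following lemma is the only way in which we use a bundle to build paths; see Figure~\ref{fig:detour}.

\begin{lem}\label{lem:path}
Let $F$ be a bundle of chords of $P$, let $C$ be an even chain in $F$, and let $f\in F$ satisfy $e\prec f$ for all $e\in C$. Then $s(f)-g(C)\in S(P,F)$.
\end{lem}

\begin{proof}
Write $C=(e_1,\dots,e_{2t})$, so that
\[
x_{e_1}<\dots<x_{e_{2t}}<x_f<y_{e_1}<\dots<y_{e_{2t}}<y_f.
\]
Start with the path whose only chord is $f$. For each pair $(e,e')=(e_{2i-1},e_{2i})$, replace $P[x_e,x_{e'}]$ by the detour $e,\,P[y_e,y_{e'}],\,e'$. The replaced subpaths are disjoint and lie before $x_f$. The subpaths $P[y_e,y_{e'}]$ are disjoint and lie strictly between $x_f$ and $y_f$, in the part skipped by $f$. Hence the result is a path. Each replacement adds $2+(y_{e'}-y_e)-(x_{e'}-x_e)=2+s(e')-s(e)$ to its length.
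\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(11,0);
\draw[red,line width=1.6pt,line join=round]
  (0,0)--(1,0) to[bend left=45] (6,0)--(8,0)
  to[bend right=45] (2.5,0)--(4,0) to[bend left=45] (9.5,0)--(11,0);
\foreach \pos/\lab in {1/x_{e_1},2.5/x_{e_2},4/x_f,6/y_{e_1},8/y_{e_2},9.5/y_f}
  {\fill (\pos,0) circle (2pt); \node[below=3pt] at (\pos,0) {$\lab$};}
\end{tikzpicture}
\caption{The shortcut along $f$, with one detour through $e_1$ and $e_2$.}
\label{fig:detour}
\end{figure}

For a positive integer $w$, call a bundle \emph{$w$-narrow} if the savings $s(e)$ of its chords lie in an interval of size $w$. In such a bundle,
\begin{equation}\label{eq:far}
\text{if $f$ comes at least $w$ places after $e$ in the list, then $e\prec f$.}
\end{equation}
Indeed, $x_f-x_e\ge w$ because the left ends are distinct, and so $y_f-y_e=(x_f-x_e)+s(f)-s(e)\ge1$.

Finally, for finite non-empty $A,B\subseteq\mathbb Z$, the set $A+B=\{a+b:a\in A,\ b\in B\}$ satisfies
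\begin{equation}\label{eq:sum}
|A+B|-1\ge(|A|-1)+(|B|-1),
\end{equation}
since its subsets $A+\{\min B\}$ and $\{\max A\}+B$ have exactly one common element.

\section{Finding many cycle lengths}

We first construct even chains of prescribed gain, and then use them to count savings.

\subsection{Main lemmas}

The first lemma is one round of the procedure described in Section~\ref{sec:sketch}. It reduces an error of at most $2w$ to an error of at most $w$.

\begin{lem}\label{lem:rough}
Let $F$ be a $w$-narrow bundle of $3w$ chords, and let $z$ be an integer with $0\le z\le 2w$. Then $F$ contains an even chain $C$ with $0\le z-g(C)\le w$.
\end{lem}

\begin{proof}
We cut the list of chords into consecutive groups, the $i$th running from a chord $e_i$ to a chord $f_i$. Let $e_i$ be the first chord not yet in a group, and let $f_i$ be the last chord of $F$ with $y_{f_i}\le y_{e_i}$, so that possibly $f_i=e_i$. Suppose that this produces $t$ groups. Every chord after $f_i$ has right end larger than $y_{e_i}\ge y_{f_i}$. Hence
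\[
f_1\prec e_2\prec f_3\prec e_4\prec\cdots\qquad\text{and}\qquad f_2\prec e_3\prec f_4\prec e_5\prec\cdots.
\]
Thus the pairs $(f_i,e_{i+1})$ with $1\le i<t$ form two even chains, one for odd $i$ and one for even $i$.

As the left ends are distinct and $y_{f_i}\le y_{e_i}$, the $i$th group has at most $x_{f_i}-x_{e_i}+1\le s(e_i)-s(f_i)+1$ chords. The gains of the two chains therefore add up to
\begin{align*}
\sum_{i=1}^{t-1}\big(2+s(e_{i+1})-s(f_i)\big)
&=2(t-1)+\sum_{i=1}^{t}\big(s(e_i)-s(f_i)\big)-\big(s(e_1)-s(f_t)\big)\\
&\ge 2(t-1)+(3w-t)-(w-1)\ \ge\ 2w.
\end{align*}
So one of them has gain at least $w\ge z-w$. Let $C$ be its shortest initial segment of even length with $g(C)\ge z-w$. If $C$ is empty, then $g(C)=0\le z$. Otherwise, since the last pair of $C$ contributes at most $2+(w-1)$, minimality gives $g(C)\le(z-w-1)+(w+1)=z$.
\end{proof}

Repeating this step in narrower and narrower bundles brings the error down to $1$.

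\begin{lem}\label{lem:exact}
Let $w=2^j$ for an integer $j\ge0$, let $F$ be a $w$-narrow bundle of at least $4(j+1)w$ chords, and let $z$ be an integer with $0\le z\le 2w$. Then $F$ contains an even chain of gain $z$ or $z-1$.
\end{lem}

\begin{proof}
We use induction on $j$. By Lemma~\ref{lem:rough}, the first $3w$ chords contain an even chain $C$ such that $z':=z-g(C)$ satisfies $0\le z'\le w$. If $j=0$, then $C$ is as required.

If $j\ge1$, discard the first $4w$ chords. At least $4jw$ chords remain, and at least half of them have their savings in the same half of our interval of size $w$. These form a $(w/2)$-narrow bundle of at least $4j(w/2)$ chords. By induction, this bundle contains an even chain $C'$ of gain $z'$ or $z'-1$. By \eqref{eq:far}, $C$ followed by $C'$ is an even chain, and its gain is $z$ or $z-1$.
\end{proof}

\subsection{Completing the proof}

We can now count the savings which a bundle provides.

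\begin{lem}\label{lem:bundle}
Let $k\ge2$ be an integer, and let $F$ be a bundle of chords of a path $P$ with at most $2^k$ vertices. Then $|S(P,F)|-1\ge|F|/(52k)$.
\end{lem}

\begin{proof}
Write $S=S(P,F)$. We may assume that $F\ne\emptyset$, so that $|S|\ge2$. Let
\[
U=\{a\in\mathbb Z: a\in S\text{ or }a+1\in S\}.
\]
Then $|U|\le2|S|$. Also $|U|\le 2^k$, because $U\subseteq\{-1,0,\dots,|P|-1\}$.

\begin{claim*}
Let $a\in\mathbb Z$ and $w=2^j$. If at least $(4j+5)w$ chords $e\in F$ satisfy $a<s(e)\le a+w$, then $a\in U$.
\end{claim*}

To see this, note that these chords form a $w$-narrow bundle. Let $f$ be its last chord, and remove its last $w$ chords. By Lemma~\ref{lem:exact} with $z=s(f)-a$, the remaining chords contain an even chain $C$ with $s(f)-g(C)\in\{a,a+1\}$. By \eqref{eq:far} we have $e\prec f$ for all $e\in C$, so $s(f)-g(C)\in S$ by Lemma~\ref{lem:path}. This proves the claim.

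Now partition $U$ into maximal intervals, and let $I=\{a+1,\dots,a+|I|\}$ be one of them. Choose $w=2^j$ with $|I|\le w<2|I|$, and note that $j\le k$. By maximality $a\notin U$. The claim therefore shows that the number of chords $e\in F$ with $s(e)\in I$ is less than
\[
(4j+5)w\le(8k+10)|I|\le13k|I|.
\]
Every $e\in F$ has $s(e)\in S\subseteq U$. Summing over the intervals $I$, we obtain
\[
|F|\le13k|U|\le26k|S|\le52k(|S|-1).\qedhere
\]
\end{proof}

It remains to find bundles in disjoint parts of the Hamilton cycle. This gives Theorem~\ref{thm:main} in the following explicit form.

\begin{thm}\label{thm:explicit}
If $G$ is a Hamiltonian graph on $n$ vertices with $\delta(G)\ge3$, then $|\mathcal C(G)|\ge n/(250\log^2n)$.
\end{thm}

\begin{proof}
Put $k=\lceil\log n\rceil$. Since $n\ge4$, we have $2\le k\le\frac32\log n$. Label the vertices $0,1,\dots,n-1$ along a Hamilton cycle $H$, and let $P$ be the path obtained from $H$ by deleting the edge $\{0,n-1\}$. Every vertex lies on an edge outside $H$. After reversing the labels if necessary, at least $n/2$ vertices are left ends of such edges. Choosing one edge for each of them, we get a set $F$ of at least $n/2$ chords of $P$ with distinct left ends. As $\{0,n-1\}\notin F$, this edge closes every path in $P\cup F$ from $0$ to $n-1$ into a cycle. Hence $|\mathcal C(G)|\ge|S(P,F)|$.

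Define the \emph{level} of a chord $e$ to be the least integer $h\ge 1$ such that both ends of $e$ lie in one interval of the form $\{q2^h,\dots,(q+1)2^h-1\}$ with $q\in\mathbb Z$. Then $h\le k$, and by minimality $x_e$ lies in the first half of this interval and $y_e$ in the second half. Fix a level $h$ shared by at least $n/(2k)$ chords of $F$. The intervals of the above form partition the vertices of $P$ into subpaths $P_1,\dots,P_r$, and the chords of $F$ of level $h$ with ends in $P_i$ form a bundle $F_i$.

For each $i$, choose any path in $P_i\cup F_i$ between the ends of $P_i$. The edges of $P$ between consecutive subpaths join these into a path from $0$ to $n-1$, and the savings add up. Thus $S(P,F)\supseteq S(P_1,F_1)+\dots+S(P_r,F_r)$. By \eqref{eq:sum} and Lemma~\ref{lem:bundle},
\[
|S(P,F)|-1\ge\sum_{i=1}^r\big(|S(P_i,F_i)|-1\big)\ge\sum_{i=1}^r\frac{|F_i|}{52k}\ge\frac{n}{104k^2}\ge\frac{n}{250\log^2n}.\qedhere
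\]
\end{proof}

\section{Concluding remarks}

The proof yields a polynomial-time algorithm when $H$ is given. For each bundle, record the subpath itself and the paths with a single chord. In addition, record the path constructed in the claim for every pair $(a,j)$ with $-2\le a\le n$ and $0\le j\le k$ that satisfies its hypothesis. Each of these paths is found by the greedy steps of Lemmas~\ref{lem:rough} and~\ref{lem:exact}. The count in Lemma~\ref{lem:bundle} uses no other paths, so it remains valid with $S$ replaced by the set of recorded savings.

Two logarithmic factors separate Theorem~\ref{thm:explicit} from the linear bound of \cite{CHS,LYZ}. One is lost when we keep only the chords of a single level. Chen, Hao and Shan avoid the corresponding loss by means of Kneser's theorem. The other comes from the factor $j+1$ in Lemma~\ref{lem:exact}, and we do not know whether this factor is needed.

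\begin{qn}
Is there a constant $K$ such that, for all integers $w\ge1$ and $0\le z\le2w$, every $w$-narrow bundle of at least $Kw$ chords contains an even chain of gain $z$ or $z-1$?
\end{qn}

The error of one has to be allowed, since all gains are even when the savings of the chords have the same parity. A positive answer would remove the factor $k$ from Lemma~\ref{lem:bundle}. This would give another proof of the linear bound for two paths joined by many edges, which is the main step in both \cite{CHS} and \cite{LYZ}.

\end{document}
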